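\documentclass{amsart}
\usepackage{mathptmx}
\usepackage{amscd,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{theorem}

\def\Ext{\operatorname{Ext}}
\def\Hom{\operatorname{Hom}}
\def\Tor{\operatorname{Tor}}
\def\Spec{\operatorname{Spec}}
\def\height{\operatorname{height}}

\def\bsf{{\boldsymbol{f}}}
\def\bsg{{\boldsymbol{g}}}
\def\bsx{{\boldsymbol{x}}}
\def\bsy{{\boldsymbol{y}}}

\def\fraka{\mathfrak{a}}
\def\frakb{\mathfrak{b}}
\def\frakc{\mathfrak{c}}
\def\frakn{\mathfrak{n}}
\def\frakp{\mathfrak{p}}
\def\frakq{\mathfrak{q}}
\def\frakz{\mathfrak{z}}

\def\FF{\mathbb{F}}
\def\QQ{\mathbb{Q}}
\def\ZZ{\mathbb{Z}}

\def\calD{\mathcal{D}}
\def\calF{\mathcal{F}}
\def\calM{\mathcal{M}}
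\def\calS{\mathcal{S}}

\def\to{\longrightarrow}
\def\mapsto{\longmapsto}

\begin{document}
\title[Generic flatness of local cohomology]{Local cohomology modules of a smooth algebra are generically flat}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a Noetherian domain and $R$ a smooth $A$-algebra. We prove that, after inverting one nonzero element of $A$, the local cohomology modules of $R$ with support in a given ideal are flat over $A$ and commute with arbitrary base change. This answers a question of Cid-Ruiz and Smirnov. The result holds for all Lyubeznik functors, and for all finitely generated algebras with regular generic fiber. It implies that Lyubeznik numbers cannot increase under reduction modulo a large prime.
\end{abstract}
\maketitle

\section{Introduction}

Let $R$ be a finitely generated algebra over a Noetherian domain $A$. By Grothendieck's generic freeness lemma~\cite[Lemme~6.9.2]{EGA4}, a finitely generated $R$-module becomes free over the base once a suitable nonzero element of $A$ is inverted. Local cohomology modules $H^k_\fraka(R)$ are seldom finitely generated, and they need not even become flat: this is shown by the hypersurfaces of Singh~\cite[\S 4]{Singh} over the integers, and of Katzman~\cite{Katzman} over a polynomial ring.

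There are positive results of two kinds. When $R/\fraka$ is module-finite over $A$, generic freeness holds by work of Hochster and Roberts~\cite{HR}, Koll\'ar~\cite{Kollar}, and Smith~\cite{Smith}. When $\fraka$ is arbitrary and $R$ is smooth over $A$, Cid-Ruiz and Smirnov~\cite[Theorem~B]{CS} proved generic freeness if $A$ contains $\QQ$, and also if $A$ contains $\FF_p$ and is regular on a nonempty open set; see~\cite{BCS} for a recent application. For smooth algebras over $A=\ZZ$, generic freeness fails, but Bhatt, Blickle, Lyubeznik, Singh, and Zhang~\cite{BBLSZ} showed that $H^k_\fraka(R)$ has $p$-torsion for only finitely many primes $p$, so it is generically flat. For Dedekind domains, see~\cite[Theorem~4.3]{BBLSZ} and~\cite[Theorem~6.10]{CS}. This led Cid-Ruiz and Smirnov to ask the following,~\cite[Question~1.1]{CS}:

\begin{question}
\label{question}
Let $A$ be a Noetherian domain, $R$ a smooth $A$-algebra, and $\fraka$ an ideal of $R$. Is $H^k_\fraka(R)_a$ flat over $A_a$ for some nonzero element $a$ of $A$?
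\end{question}

To our knowledge, this was open already for $A=\ZZ[s]$. A single element $a$ has to serve infinitely many residue characteristics, and over a base of dimension two or more, flatness is no longer a matter of torsion. We show that the answer is affirmative, and that regularity of the generic fiber is enough:

\begin{theorem}
\label{theorem:main}
Let $A$ be a Noetherian domain, and $R$ a finitely generated $A$-algebra whose generic fiber is regular, for instance a smooth $A$-algebra. For each ideal $\fraka$ of $R$, there is a nonzero element $a\in A$ such that, for all $k$, the module $H^k_\fraka(R)_a$ is flat over $A_a$, and
\[
B\otimes_AH^k_\fraka(R)\ \cong\ H^k_\fraka(B\otimes_AR)\qquad\text{for every $A_a$-algebra $B$.}
\]
The same holds with $H^k_\fraka$ replaced by any Lyubeznik functor.
\end{theorem}

The generic fiber of Singh's hypersurface has just one singular point, so the regularity hypothesis cannot be dropped.

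The proof rests on the key idea of~\cite{BBLSZ}: modulo $p$, Koszul cohomology generates local cohomology under the action of differential operators, and these operators lift to characteristic zero. We descend to a base that is smooth over $\ZZ$, and attach to each Lyubeznik functor a finite list of finitely generated modules that play the role of Koszul cohomology. The flatness of these modules controls all positive residue characteristics at once. It does not control characteristic zero, see Example~\ref{example:koszul}, and that is handled separately. The use of $\calF$-modules and of filtered $\calD$-modules for generic freeness in equal characteristic follows~\cite{CS}. The finiteness theorem of~\cite{BBLSZ} was extended to iterated local cohomology of polynomial rings over $\ZZ$ in~\cite[Theorem~F]{HNPW}. The tools are assembled in \S\ref{section:tools}, and Theorem~\ref{theorem:main} is proved in \S\ref{section:proof}.

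In \S\ref{section:bass} we apply the theorem to iterated local cohomology, and compare the fibers of a family. Modulo a large prime, the associated primes of local cohomology all come from characteristic zero, and the Lyubeznik numbers are bounded by those in characteristic zero. We also give a version of the last statement that is uniform in the number of variables.

\section{Lyubeznik functors, $\calD$-modules, and $\calF$-modules}
\label{section:tools}

\subsection{Koszul and \v Cech cubes}
\label{subsection:cubes}

Fix an integer $t\ge0$. A \emph{cube} $X$ is a functor from the set of subsets of $\{1,\dots,t\}$, ordered by inclusion, to abelian groups. The groups $X_J$ are its \emph{vertices}.

Let $\bsf=f_1,\dots,f_t$ be elements of a commutative ring $R$, and let $M$ be an $R$-module. Write $f_J=\prod_{j\in J}f_j$ and $\bsf^n=f_1^n,\dots,f_t^n$. The \emph{\v Cech cube} $C(\bsf;M)$ has vertices $M_{f_J}$, joined by the localization maps. The \emph{Koszul cube} $K(\bsf;M)$ has $M$ at each vertex, and an inclusion $J\subseteq J'$ acts as multiplication by $f_{J'\smallsetminus J}$. For $m\ge n$, multiplication by $f_J^{m-n}$ at the vertex $J$ defines a map $K(\bsf^n;M)\to K(\bsf^m;M)$, and the direct limit of these cubes is $C(\bsf;M)$.

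An \emph{admissible family} is a finite set $\calS$ of additive functors from cubes to abelian groups that is built as follows. Start with the vertex functors $X\mapsto X_J$, and perform finitely many steps, each of which adjoins either a finite direct sum of earlier members, or both the kernel and the cokernel of a natural transformation between earlier members. A functor is \emph{admissible} if it is isomorphic to a member of such a family. A finite union of admissible families is admissible. Hence admissible functors are closed under finite direct sums, kernels, cokernels, and images, and under taking the cohomology of a complex.

Suppose $X$ is a cube of left modules over a ring $E$, not necessarily commutative. For an additive functor $\Phi$, the group $\Phi(X)$ is an $E$-module by functoriality, and natural transformations induce $E$-linear maps. Each element of a right $E$-module $N$ defines a map of cubes $X\to N\otimes_EX$, and one obtains a map
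\begin{equation}
\label{equation:tensor}
N\otimes_E\Phi(X)\ \to\ \Phi(N\otimes_EX)
\end{equation}
that is natural in $N$, $X$, and $\Phi$.

\begin{lemma}
\label{lemma:cubes}
Let $\calS$ be an admissible family, $\Phi$ a member of $\calS$, and $X$ a cube of left $E$-modules.
\begin{enumerate}[\quad\rm(1)]
\item The functor $\Phi$ commutes with direct limits.
\item If $E$ is left Noetherian and the vertices of $X$ are finitely generated, then $\Phi(X)$ is finitely generated.
\item If $N$ is flat, then~\eqref{equation:tensor} is an isomorphism.
\item If $\Psi(X)$ is flat for every $\Psi\in\calS$, then~\eqref{equation:tensor} is an isomorphism for every $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on the steps in the construction of $\calS$. All assertions hold for vertex functors, and they pass to direct sums and cokernels; the first three also pass to kernels. For~(4), let $u\colon P\to Q$ be a map of flat modules with flat cokernel. Its image is then flat, so the two short exact sequences determined by $u$ stay exact on tensoring with $N$. Thus $N\otimes_E\ker u=\ker(N\otimes_Eu)$.
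\end{proof}

Given $\bsf$ and an admissible functor $\Phi$, we use the following notation throughout:
\[
T(M)\ =\ \Phi\big(C(\bsf;M)\big)\qquad\text{and}\qquad T_n(M)\ =\ \Phi\big(K(\bsf^n;M)\big)\,.
\]
By the lemma, $T(M)$ is the direct limit of the modules $T_n(M)$, these functors commute with flat base change, and $T_n(R)$ is finitely generated when $R$ is Noetherian. If $\Phi$ is the $k$-th cohomology of the total complex of a cube, then $T$ is local cohomology with support in $(\bsf)$, while $T_n$ is the Koszul cohomology $H^k(\bsf^n;-)$.

Suppose $R$ is Noetherian. For a locally closed subset $Y$ of $\Spec R$ and a closed subset $Y'$ of $Y$, there is an exact sequence of functors
\begin{equation}
\label{equation:les}
\cdots\to H^k_{Y'}\to H^k_Y\to H^k_{Y\smallsetminus Y'}\to H^{k+1}_{Y'}\to\cdots\,.
\end{equation}
A \emph{Lyubeznik functor},~\cite[\S 1]{Ly1}, is a finite composition of functors, each of which is some $H^k_Y$, or the kernel of an arrow in such a sequence.

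\begin{lemma}
\label{lemma:lyubeznik}
Every Lyubeznik functor has the form $M\mapsto\Phi(C(\bsf;M))$, for some sequence $\bsf$ and some admissible functor $\Phi$.
\end{lemma}

\begin{proof}
Write $Y=V(\fraka)\smallsetminus V(\frakb)$ and $Y'=Y\cap V(\frakc)$, and let $\bsf$ be the concatenation of generating sequences for $\fraka$, $\frakb$, and $\frakc$. Let $C^\bullet_\fraka$, $C^\bullet_\frakb$, and $C^\bullet_\frakc$ be the corresponding \v Cech complexes, with $R$ in degree zero. Then $H^k_Y(M)$ is the $k$-th cohomology of
\[
G^\bullet\ =\ C^\bullet_\fraka\otimes_RC^{\ge1}_\frakb[1]\otimes_RM\,,
\]
and $H^k_{Y'}(M)\to H^k_Y(M)$ is induced by the projection $C^\bullet_\frakc\otimes_RG^\bullet\to G^\bullet$. The terms of these complexes are sums of vertices of $C(\bsf;M)$, and the differentials are signed sums of its edges. The same formulas define complexes, and a map between them, for any cube. Hence $H^k_Y$ has the required form, as do the kernel, image, and cokernel of $H^k_{Y'}\to H^k_Y$. By exactness, these account for all kernels in~\eqref{equation:les}.

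For compositions, suppose $T$ is given by $\bsf$ and $\Phi$, and $T'$ by $\bsg$ and $\Phi'$. Since $T$ commutes with localization, $C(\bsg;T(M))$ is the cube $J\mapsto\Phi(C(\bsf;M_{g_J}))$. Thus $T'\circ T$ is given by the concatenation of $\bsf$ and $\bsg$, together with the functor
\[
X\ \mapsto\ \Phi'\big(J\mapsto\Phi(X_{-\,\sqcup J})\big)\,.
\]
This is obtained from the admissible functors $X\mapsto\Phi(X_{-\,\sqcup J})$ by direct sums, kernels, and cokernels, so it is admissible.
\end{proof}

\subsection{$\calD$-modules}
\label{subsection:D}

For an $A$-algebra $R$, let $\calD(R,A)$ denote the ring of $A$-linear differential operators on $R$ in the sense of~\cite[16.8]{EGA4}, and set $\calD(R)=\calD(R,\ZZ)$. Differential operators extend uniquely to localizations. Hence $C(\bsf;R)$ is a cube of left $\calD(R,A)$-modules, and $T(R)$ is a left $\calD(R,A)$-module. If $R$ is smooth over $\ZZ$ and $p$ is a prime integer, then~\cite[Lemma~2.1]{BBLSZ} gives
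\begin{equation}
\label{equation:lift}
\calD(R)/p\calD(R)\ \cong\ \calD(R/pR)\,.
\end{equation}

The next lemma is a variant of the characteristic zero case of~\cite[Theorem~B]{CS}. Since the base is finitely generated over $\QQ$, we may differentiate along it, which shortens the argument.

\begin{lemma}
\label{lemma:zero}
Let $A$ be a domain that is finitely generated over $\QQ$, and $R$ an $A$-algebra that is smooth over $\QQ$. Then $T(R)_a$ is a projective $A_a$-module for some nonzero $a\in A$.
\end{lemma}

\begin{proof}
The associated graded ring of $\calD(R)$ for the order filtration is a finitely generated commutative $R$-algebra; in particular, $\calD(R)$ is left Noetherian. Each $R_{f_J}$ is holonomic, and hence finitely generated over $\calD(R)$. For this, see~\cite[Theorem~3.2.3]{HTT} over the complex numbers; finite generation descends to $\QQ$ by faithful flatness. By Lemma~\ref{lemma:cubes}(2), the $\calD(R)$-module $T(R)$ is finitely generated.

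Fix a finite generating set, and let $M_j$ be the $R$-submodule obtained by applying to it the operators of order at most $j$, with $M_{-1}=0$. Then $\bigoplus_jM_j/M_{j-1}$ is a finitely generated module over a finitely generated commutative $A$-algebra. By generic freeness, it is free over $A_a$ after inverting some nonzero $a$. Each $(M_j/M_{j-1})_a$ is then projective, so the filtration splits over $A_a$, and $T(R)_a$ is projective.
\end{proof}

\subsection{$\calF$-modules}
\label{subsection:F}

In this subsection, $R$ is a regular ring that is finitely generated over $\FF_p$. Let $F$ denote base change along the Frobenius endomorphism of $R$; this functor is exact by Kunz's theorem. An \emph{$\calF$-module},~\cite{Ly2}, is an $R$-module $\calM$ together with an isomorphism $\calM\cong F(\calM)$. It is a $\calD(R)$-module as follows: an operator $\delta$ is linear over $R^{p^e}$ for some $e$, and acts on $\calM\cong F^e(\calM)$ as $\delta\otimes1$. For a localization of $R$, this is the usual action,~\cite[Example~5.2]{Ly2}.

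Let $N$ be a finitely generated $R$-module, and $\beta\colon N\to F(N)$ an $R$-linear map. The direct limit $\calM$ of
\[
\CD
N@>\beta>>F(N)@>F(\beta)>>F^2(N)@>>>\cdots
\endCD
\]
is an $\calF$-module, for which $\beta$ is called a \emph{generating morphism}. By a theorem of \`Alvarez Montaner, Blickle, and Lyubeznik,~\cite[Corollary~4.4]{ABL}, the image of $N$ generates $\calM$ over $\calD(R)$.

\begin{lemma}
\label{lemma:generate}
The module $T(R)$ is an $\calF$-module with generating morphism
\[
T_1(R)\ \to\ T_p(R)\ \cong\ F\big(T_1(R)\big)\,.
\]
The image of $T_1(R)$ generates $T(R)$ for the $\calD(R)$-module structure of \S\ref{subsection:D}.
\end{lemma}

\begin{proof}
The functor $F$ carries the map $K(\bsf^n;R)\to K(\bsf^{np};R)$ to the map $K(\bsf^{np};R)\to K(\bsf^{np^2};R)$. Since $\Phi$ commutes with $F$ and with direct limits, the first assertion follows. The resulting isomorphism $F^e(T(R))\cong T(R)$ is the composition
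\[
F^e\big(\Phi(C(\bsf;R))\big)\ \to\ \Phi\big(F^e(C(\bsf;R))\big)\ \to\ \Phi\big(C(\bsf;R)\big)\,,
\]
where the second map comes from the $\calF$-module structures on the vertices $R_{f_J}$. The first map commutes with the operators $\delta\otimes1$, because~\eqref{equation:tensor} is natural in $N$. Hence the two $\calD(R)$-module structures on $T(R)$ agree, and~\cite[Corollary~4.4]{ABL} applies.
\end{proof}

The map $A\to R$ in the following lemma is not assumed to be smooth.

\begin{lemma}
\label{lemma:frobenius}
Let $A\to R$ be a homomorphism of regular rings that are finitely generated over $\FF_p$. If an $R$-module $N$ is flat, respectively projective, over $A$, then so is $F(N)$.
\end{lemma}

\begin{proof}
We treat flatness; for the other assertion, replace ``flat'' by ``projective'' throughout. Write the Frobenius maps as $A\to A'$ and $R\to R'$. We must show that $R'\otimes_RN$ is flat over $A'$. As $R'$ is a finitely generated projective $R$-module, $R'\otimes_RN$ is a direct summand of a sum of copies of $N$, so it is flat over $A$. It therefore suffices to show that an $A'$-module $L$ that is flat over $A$ is flat over $A'$.

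The module $W=\Hom_A(A',A)$ is finitely generated and projective over $A$. It is thus maximal Cohen--Macaulay over the regular ring $A'$, and hence projective over $A'$. Consider the $A'$-linear map
\[
L\ \to\ \Hom_A(A',L)\ \cong\ W\otimes_AL\,,\qquad \ell\mapsto(b\mapsto b\ell)\,.
\]
The target is flat over $A'$, and so also over $A$. Evaluation at $1$ splits the map over $A$, so the cokernel is again an $A'$-module that is flat over $A$. Iterating, we obtain an exact sequence
\[
0\to L\to L^0\to L^1\to L^2\to\cdots
\]
in which each $L^i$ is flat over $A'$. Since $A'$ has finite global dimension, $L$ is flat over $A'$.
\end{proof}

\section{The main theorem}
\label{section:proof}

We begin with a criterion for flatness when the base is smooth over $\ZZ$. The surjectivity argument in its first part is that of~\cite[Theorem~3.1]{BBLSZ}.

\begin{theorem}
\label{theorem:criterion}
Let $A\to R$ be a homomorphism of smooth $\ZZ$-algebras, $\bsf$ a sequence of elements of $R$, and $\calS$ an admissible family. Suppose that the finitely generated $R$-module $T_1(R)$ is flat over $A$ for each member of $\calS$. Then the following hold for each member of $\calS$.
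\begin{enumerate}[\quad\rm(1)]
\item Every prime integer $p$ is a nonzerodivisor on $T(R)$, and the natural map
\[
T(R)/pT(R)\ \to\ T(R/pR)
\]
is an isomorphism.
\item For every prime integer $p$, the module $T(R/pR)$ is flat over $A/pA$.
\item The module $T(R)$ is flat over $A$ if and only if $T(R)\otimes_\ZZ\QQ$ is flat over $A\otimes_\ZZ\QQ$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $p$ be a prime integer. The rings $A/pA$ and $R/pR$ are regular and finitely generated over $\FF_p$; if $R/pR$ is zero, (1) and (2) are clear. Lemma~\ref{lemma:cubes}(4), applied to the cube of $A$-modules $K(\bsf;R)$, gives
\begin{equation}
\label{equation:root}
T_1(R)/pT_1(R)\ \cong\ T_1(R/pR)
\end{equation}
for each member of $\calS$.

(1) Consider the commutative diagram
\[
\CD
T_1(R)@>>>T_1(R/pR)\\
@VVV @VVV\\
T(R)@>\rho>>T(R/pR)\,.
\endCD
\]
The map $\rho$ is $\calD(R)$-linear, so by~\eqref{equation:lift} its image is a $\calD(R/pR)$-submodule. The top map is surjective by~\eqref{equation:root}, so this submodule contains the image of $T_1(R/pR)$. Lemma~\ref{lemma:generate} now shows that $\rho$ is surjective, for each member of $\calS$.

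We prove that
\begin{equation}
\label{equation:short}
\CD
0@>>>T(R)@>p>>T(R)@>\rho>>T(R/pR)@>>>0
\endCD
\end{equation}
is exact by induction on the steps in the construction of $\calS$. Exactness holds for the vertex functors, as each $R_{f_J}$ is flat over $\ZZ$, and it passes to direct sums. Suppose it holds for the source and target of a natural transformation, and let $T'$ and $T''$ be the functors on $R$-modules given by its kernel and cokernel. The snake lemma yields an exact sequence
\begin{multline*}
0\to T'(R)\overset{p}{\to}T'(R)\overset{\rho}{\to}T'(R/pR)\\
\to T''(R)\overset{p}{\to}T''(R)\overset{\rho}{\to}T''(R/pR)\to0\,.
\end{multline*}
The kernel belongs to $\calS$, so $T'(R)\to T'(R/pR)$ is surjective, and the connecting map is zero. Hence~\eqref{equation:short} is exact for both $T'$ and $T''$.

(2) By~\eqref{equation:root}, the module $T_1(R/pR)$ is flat over $A/pA$. By Lemma~\ref{lemma:frobenius}, so is $F^e(T_1(R/pR))$ for each $e$. The direct limit of these modules is $T(R/pR)$, which is therefore flat.

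(3) One implication is clear. For the other, set $M=T(R)$, and assume that $M\otimes_\ZZ\QQ$ is flat over $A\otimes_\ZZ\QQ$. Let $\frakp$ be a prime ideal of $A$, with residue field $\kappa(\frakp)$. We claim that
\begin{equation}
\label{equation:tor}
\Tor^A_i\big(\kappa(\frakp),M\big)\ =\ 0\qquad\text{for all }i>0\,.
\end{equation}
If $\frakp\cap\ZZ=0$, this follows from the assumption. If $\frakp$ contains a prime integer $p$, then $p$ is a nonzerodivisor on $A$ and on $M$, so (1) gives
\[
\Tor^A_i\big(\kappa(\frakp),M\big)\ \cong\ \Tor^{A/pA}_i\big(\kappa(\frakp),T(R/pR)\big)\,,
\]
and this vanishes by (2).

Suppose $M$ is not flat. Since $A$ has finite global dimension, there is a largest $i>0$ for which the functor $\Tor^A_i(-,M)$ is nonzero, and this functor is left exact. It is nonzero on some finitely generated module, and hence, using a prime filtration, on some $A/\frakp$. As $A/\frakp$ embeds in $\kappa(\frakp)$, this contradicts~\eqref{equation:tor}.
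\end{proof}

In view of Lemma~\ref{lemma:lyubeznik}, the next result contains Theorem~\ref{theorem:main}; only finitely many of the functors $H^k_\fraka$ are nonzero, so one admissible family accounts for all of them. The base need not be Noetherian here.

\begin{theorem}
\label{theorem:generic}
Let $A$ be a domain with fraction field $L$, and let $\FF$ be the prime field of $L$. Let $R$ be a finitely presented $A$-algebra such that $L\otimes_AR$ is regular, $\bsf$ a sequence of elements of $R$, and $\calS$ an admissible family. Then there is a nonzero $a\in A$ such that, for each member of $\calS$:
\begin{enumerate}[\quad\rm(1)]
\item The module $T(R)_a$ is flat over $A_a$.
\item The map $N\otimes_AT(R)\to T(N\otimes_AR)$ is an isomorphism for every $A_a$-module $N$.
\item The module $T(R)_a\otimes_\ZZ\FF$ is free over $A_a\otimes_\ZZ\FF$. In particular, if $A$ contains a field, then $T(R)_a$ is free over $A_a$.
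\end{enumerate}
\end{theorem}

\begin{proof}
The functors $T$ and $T_1$ commute with localization, so we may invert finitely many nonzero elements of $A$ in the course of the proof. Once (1) is known for all members of $\calS$, assertion (2) follows from Lemma~\ref{lemma:cubes}(4), applied to $C(\bsf;R_a)$.

Choose a finitely generated $\ZZ$-subalgebra $A_0$ of $A$, and a finitely generated $A_0$-algebra $R_0$, such that $R=A\otimes_{A_0}R_0$ and $\bsf$ comes from $R_0$. The generic fiber of $R$ is faithfully flat over that of $R_0$, so the latter is regular. Suppose $a\in A_0$ satisfies the conclusions for $R_0$. Then (2) gives
\[
T(R)_a\ \cong\ A_a\otimes_{A_0}T(R_0)\,,
\]
so (1) and (3) hold for $R$. We may thus assume that $A$ is finitely generated over $\ZZ$.

A closed subset of $\Spec R$ that misses the generic fiber becomes empty on inverting a nonzero element of $A$. The singular locus of $R$ is such a subset. If $\FF=\QQ$, so is the locus where $R$ is not smooth over $\ZZ$, since regularity and smoothness agree for finitely generated $\QQ$-algebras. The same remarks apply to $A$ in place of $R$. Hence we may assume that $A$ and $R$ are regular, and that they are smooth over $\ZZ$ if $\FF=\QQ$.

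Suppose $\FF=\QQ$. By generic freeness, we may assume that the finitely many modules $T_1(R)$ are free over $A$. By Lemma~\ref{lemma:zero}, we may also assume that each
\[
T(R)\otimes_\ZZ\QQ\ =\ T(R\otimes_\ZZ\QQ)
\]
is projective over $A\otimes_\ZZ\QQ$. Theorem~\ref{theorem:criterion}(3) then shows that each $T(R)$ is flat over $A$.

Suppose $\FF=\FF_p$. Let $M$ be the image of $T_1(R)$ in $T(R)$. By Lemma~\ref{lemma:generate} and the exactness of $F$, the module $T(R)$ is the union of a chain
\[
M\ \subseteq\ F(M)\ \subseteq\ F^2(M)\ \subseteq\ \cdots
\]
with successive quotients $F^e(F(M)/M)$. By generic freeness, we may assume that $M$ and $F(M)/M$ are free over $A$. All the quotients are then projective over $A$ by Lemma~\ref{lemma:frobenius}, and hence so is $T(R)$.

In both cases we have proved (1), and that $T(R)\otimes_\ZZ\FF$ is projective over the Noetherian domain $A\otimes_\ZZ\FF$. If this module is finitely generated, it becomes free on inverting a nonzero element of $A$. Otherwise it is already free, by Bass's theorem~\cite[Corollary~4.5]{Bass}. This proves~(3).
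\end{proof}

The two examples below mark the limits of these theorems. Both use the ideal $\fraka$ generated by the size two minors $\bsf$ of the matrix
\[
\begin{pmatrix}s&u&v\\x&y&z\end{pmatrix}
\]
in $R=\ZZ[s,u,v,x,y,z]$. By~\cite[Theorem~1.2]{LSW}, the module $H^3_\fraka(R)$ is a nonzero $\QQ$-vector space.

\begin{example}
\label{example:koszul}
Over $\ZZ$, flatness of Koszul cohomology implies flatness of local cohomology by~\cite[Theorem~3.1]{BBLSZ}. This is false over $A=\ZZ[s]$. Since $\fraka$ is perfect of grade two, the nonzero Koszul cohomology modules are
\[
H^2(\bsf;R)\ =\ \Ext^2_R(R/\fraka,R)\qquad\text{and}\qquad H^3(\bsf;R)\ =\ R/\fraka\,.
\]
They are flat over $\ZZ$. Tensoring them with a prime field $\FF$ yields the determinantal domain over $\FF$ and its canonical module, which are torsion-free, hence flat, over $\FF[s]$. By the fiberwise criterion for flatness, both modules are flat over $A$. On the other hand, $\fraka R_s$ is generated by two elements, so each element of $H^3_\fraka(R)$ is killed by a power of $s$. Thus $H^3_\fraka(R)$ is not flat over $A$.
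\end{example}

\begin{example}
Let $A$ be a Noetherian domain of characteristic zero, and $a$ a nonzero element of $A$. As $\fraka$ has three generators,
\[
H^3_\fraka(A_a\otimes_\ZZ R)\ =\ A_a\otimes_\ZZ H^3_\fraka(R)\,,
\]
and this is a nonzero $\QQ$-vector space. It can be free over $A_a$ only if $A_a$ contains $\QQ$. Together with Theorem~\ref{theorem:generic}(3), this shows that Question~\ref{question}, with ``free'' in place of ``flat,'' has an affirmative answer for all $R$, $\fraka$, and $k$ precisely when $A_a$ contains a field for some nonzero $a$.
\end{example}

\section{Bass numbers in families}
\label{section:bass}

Let $S$ be a regular local ring of dimension $c$ with residue field $\kappa$, and let $M$ be an $S$-module. Set
\[
\beta_j(M)\ =\ \dim_\kappa\Tor^S_j(\kappa,M)\ =\ \dim_\kappa\Ext^{c-j}_S(\kappa,M)\,,
\]
where the second equality is the self-duality of the Koszul complex. These are the Bass numbers of $M$ at the maximal ideal, listed in reverse order. The first description shows that $\beta_j(S'\otimes_SM)=\beta_j(M)$ for any flat local map $S\to S'$ of regular local rings.

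Now let $R$ be smooth over a Noetherian ring $A$, and let $T$ be a Lyubeznik functor. For a prime ideal $\frakq$ of $R$ lying over $\frakp$, the local ring $R_\frakq/\frakp R_\frakq$ of the fiber is regular and contains a field. Working over this ring, set
\[
\beta_j(\frakq)\ =\ \beta_j\big(T(R_\frakq/\frakp R_\frakq)\big)\,.
\]
These numbers are finite by~\cite{Ly1,Ly2}.

\begin{theorem}
\label{theorem:bass}
Let $R$ be smooth over a Noetherian ring $A$, and let $T$ be a Lyubeznik functor. For each prime ideal $\frakz$ of $R$, there is a nonempty open subset $U$ of $V(\frakz)$ such that
\[
\beta_j(\frakq)\ \le\ \beta_j(\frakz)\qquad\text{for all $\frakq\in U$ and all $j$,}
\]
with equality whenever $\kappa(\frakq)$ and $\kappa(\frakz)$ have the same characteristic.
\end{theorem}

\begin{proof}
Set $B=R/\frakz$ and $S=B\otimes_AR$. Then $S$ is smooth over the domain $B$; let $\Delta$ be the kernel of the multiplication map $S\to B$. After inverting a nonzero element of $B$, the module $\Delta/\Delta^2$ is free on the images of elements $\bsx=x_1,\dots,x_d$. After further inverting an element of $1+\Delta$, we may assume that $\Delta=(\bsx)$, and that $\bsx$ defines an \'etale map from a polynomial ring over $B$ to $S$. We regard $T$ as a functor on $S$-modules by means of Lemma~\ref{lemma:lyubeznik}.

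For $\frakq\in\Spec B\subseteq V(\frakz)$, set $S(\frakq)=\kappa(\frakq)\otimes_BS$. The elements $\bsx$ generate a maximal ideal $\frakn$ of $S(\frakq)$, of height $d$ and with residue field $\kappa(\frakq)$. The map $R_\frakq/\frakp R_\frakq\to S(\frakq)_\frakn$ is flat and local, so $\beta_j(\frakq)$ is the $(d-j)$-th Bass number of $T(S(\frakq))$ at $\frakn$. In particular, it is zero unless $0\le j\le d$. The modules $H^i_\frakn(T(S(\frakq)))$ are injective, by~\cite[Theorem~3.4]{Ly1} and~\cite[Theorem~1.4]{Ly2}, so~\cite[Lemma~1.4]{Ly1} gives
\begin{equation}
\label{equation:socle}
\beta_j(\frakq)\ =\ \dim_{\kappa(\frakq)}\Hom_{S(\frakq)}\Big(\kappa(\frakq),\,H^{d-j}_\frakn\big(T(S(\frakq))\big)\Big)\,.
\end{equation}

Fix $j$, and set $N=H^{d-j}_\Delta(T(S))$. Let $\FF$ be the prime field of $\kappa(\frakz)$. By Theorem~\ref{theorem:generic}, after inverting a nonzero element of $B$, the module $N$ is flat over $B$, the module $N\otimes_\ZZ\FF$ is free over $B\otimes_\ZZ\FF$, and
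\begin{equation}
\label{equation:fiber}
\kappa(\frakq)\otimes_BN\ \cong\ H^{d-j}_\frakn\big(T(S(\frakq))\big)\qquad\text{for all }\frakq\in\Spec B\,.
\end{equation}

Let $\Lambda$ be the submodule of $N$ annihilated by $\bsx$. We split it off using the projector familiar from Kashiwara's equivalence. Since $S$ is \'etale over a polynomial ring, $\calD(S,B)$ contains the divided powers $\partial_i^{[k]}$ of the partial derivatives,~\cite[Th\'eor\`eme~16.11.2]{EGA4}. The operator $\partial_i^{[k]}$ commutes with $x_h$ for $h\neq i$, and
\[
x_i\,\partial_i^{[k]}\ =\ \partial_i^{[k]}x_i-\partial_i^{[k-1]}\,,\qquad\text{where }\partial_i^{[0]}=1\text{ and }\partial_i^{[-1]}=0\,.
\]
Each element of the $\calD(S,B)$-module $N$ is killed by a power of $x_i$, so
\[
\pi_i\ =\ \sum_{k\ge0}\partial_i^{[k]}x_i^k
\]
is a well-defined $B$-linear endomorphism of $N$. It fixes the elements killed by $x_i$, and the sum for $x_i\pi_i$ telescopes to zero. Hence $\pi=\pi_1\cdots\pi_d$ is a projector onto $\Lambda$. The same relations hold on $\kappa(\frakq)\otimes_BN$, so $1\otimes\pi$ is a projector onto the submodule annihilated by $\bsx$ there. By~\eqref{equation:socle} and~\eqref{equation:fiber},
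\[
\beta_j(\frakq)\ =\ \dim_{\kappa(\frakq)}\big(\kappa(\frakq)\otimes_B\Lambda\big)\qquad\text{for all }\frakq\in\Spec B\,.
\]

As a direct summand of $N$, the $B$-module $\Lambda$ is flat. In a flat module over a local ring, elements that are linearly independent modulo the maximal ideal are linearly independent; see the proof of~\cite[Theorem~7.10]{Matsumura}. Thus $\beta_j(\frakq)$ is at most the rank of $\Lambda$, which is $\beta_j(\frakz)$. If $\kappa(\frakq)$ contains $\FF$, then $\Lambda_\frakq$ is a localization of the projective module $\Lambda\otimes_\ZZ\FF$. It is therefore free, and equality holds.
\end{proof}

By Noetherian induction, each closed subset of $\Spec R$ has a finite partition into irreducible locally closed \emph{strata}, on each of which the numbers $\beta_j$ are bounded by their values at the generic point. This locates the associated primes in large characteristic:

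\begin{corollary}
Let $R$ be a smooth $\ZZ$-algebra and $T$ a Lyubeznik functor. For all but finitely many prime integers $p$, each associated prime of the $R$-module $T(R/pR)$ is minimal over $\frakz+pR$, for some associated prime $\frakz$ of $T(R)$ with $\frakz\cap\ZZ=0$.
\end{corollary}

\begin{proof}
Stratify $\Spec R$ as above, and discard the finitely many $p$ that belong to the generic point of some stratum. For any other $p$, let $\frakq$ be an associated prime of $T(R/pR)$, and $\frakz$ the generic point of its stratum; note that $\frakz\cap\ZZ=0$. Set $c=\dim R_\frakq/pR_\frakq=\height\frakq-1$. Then $\beta_c(\frakq)\neq0$, so $\beta_c(\frakz)\neq0$, which forces $c\le\height\frakz$. Since $\frakz$ is strictly contained in $\frakq$, we have $c=\height\frakz$. It follows that $\frakq$ is minimal over $\frakz+pR$, and the nonvanishing of $\beta_c(\frakz)$ says that $\frakz$ is associated to $T(R)$.
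\end{proof}

Let $K$ be a field, and $\fraka\subseteq(\bsx)$ an ideal of $K[\bsx]=K[x_1,\dots,x_n]$. The \emph{Lyubeznik numbers} of $K[\bsx]/\fraka$ at the origin,~\cite[\S 4]{Ly1}, are
\[
\lambda_{i,j}(K[\bsx]/\fraka)\ =\ \dim_K\Ext^i_{K[\bsx]}\big(K,\,H^{n-j}_\fraka(K[\bsx])\big)\ =\ \beta_{n-i}\big(H^{n-j}_\fraka(K[\bsx]_{(\bsx)})\big)\,.
\]

\begin{corollary}
\label{corollary:lyubeznik}
Let $S=\ZZ[\bsx]/\fraka$, where $\fraka\subseteq(\bsx)$. For all but finitely many prime integers $p$,
\[
\lambda_{i,j}(S/pS)\ \le\ \lambda_{i,j}(S\otimes_\ZZ\QQ)\qquad\text{for all $i$ and $j$.}
\]
\end{corollary}

\begin{proof}
Apply Theorem~\ref{theorem:bass} to the functors $H^k_\fraka$, with $A=\ZZ$ and $\frakz=(\bsx)$.
\end{proof}

The inequality can be strict for every $p$: for the determinantal ideal at the end of \S\ref{section:proof}, the number $\lambda_{0,3}$ is nonzero over $\QQ$, and zero over each $\FF_p$. Nor need the left side be eventually constant. For the cone over the product of an elliptic curve and a projective line,~\cite[Example~3.3]{BBLSZ} shows that $\lambda_{0,2}$ vanishes for infinitely many $p$, and is nonzero for infinitely many $p$.

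Since Theorem~\ref{theorem:bass} allows a base of any dimension, it applies to universal families. This yields a bound on the characteristic that depends neither on the coefficients of the equations nor on the number of variables:

\begin{corollary}
Given positive integers $t$ and $d$, there is an integer $p_0$ with the following property. Let $K$ be a field of characteristic $p>p_0$, let $n$ be arbitrary, and let $\fraka$ be an ideal of $K[x_1,\dots,x_n]$ generated by $t$ forms of positive degree at most $d$. Then there exist a field $L$ of characteristic zero and a homogeneous ideal $\frakb$ of $L[x_1,\dots,x_n]$, with the same graded Betti numbers as $\fraka$, such that
\[
\lambda_{i,j}(K[\bsx]/\fraka)\ \le\ \lambda_{i,j}(L[\bsx]/\frakb)\qquad\text{for all $i$ and $j$.}
\]
\end{corollary}

\begin{proof}
The graded Betti numbers of an ideal, and the numbers $\beta_j$ of its local cohomology modules at the origin, are unchanged by field extensions and by flat graded maps of positively graded polynomial rings. In particular, we may assume that $K$ is algebraically closed. By the theorem of Ananyan and Hochster~\cite{AH}, the generators of $\fraka$ lie in a subring $K[g_1,\dots,g_r]$, where $g_1,\dots,g_r$ is a regular sequence of forms of degree at most $d$, and $r$ is bounded in terms of $t$ and $d$ alone. Thus $\fraka$ is extended from a homogeneous ideal $\fraka'$ along the flat map
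\[
K[y_1,\dots,y_r]\ \to\ K[\bsx]\,,\qquad y_i\mapsto g_i\,,
\]
where $\deg y_i=\deg g_i$.

There are finitely many possibilities for $r$, the degrees of the $y_i$, and the degrees of the $t$ generators. For each, consider the universal ideal in $A[\bsy]$, where $A$ is the polynomial ring over $\ZZ$ on the coefficients of the generators. By Theorem~\ref{theorem:bass} and generic freeness, $\Spec A=V(\bsy)$ has a finite stratification such that, on each stratum, the graded Betti numbers of the fibers are constant, and the numbers $\beta_j$ of all the local cohomology modules are bounded by their values at the generic point. Take $p_0$ to be at least the residue characteristic of each of the finitely many generic points that occur.

If $p>p_0$, the point of $\Spec A$ determined by $\fraka'$ lies in a stratum whose generic point has a residue field $L$ of characteristic zero. Let $\frakb'\subseteq L[\bsy]$ be the ideal at that generic point. Since $r\le n$, we may take $\frakb$ to be the extension of $\frakb'$ along the flat map $L[\bsy]\to L[\bsx]$ that sends $y_i$ to $x_i^{\deg g_i}$.
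\end{proof}

\end{document}
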